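\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{main}{Theorem}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bQ}{{\mathbf Q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Ramification groups of coverings and alterations}
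\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct ramification groups for an arbitrary Galois covering of a
dense open subscheme of a normal scheme, at an arbitrary valuation, with no
complete intersection hypothesis. When regular alterations exist, a single
one computes the filtration, and the breaks are rational with denominators
bounded independently of the valuation. An example shows that
normalizations cannot be used in place of alterations.
\end{abstract}

Abbes and Saito \cite{AS} defined the upper ramification groups of a
complete discrete valuation field by means of connected components of
tubular neighborhoods. Saito \cite{S} carried the definition over to the
following setting. Let $X$ be a connected normal noetherian scheme and
$W\to U$ a connected finite \'etale Galois covering, with group $G$, of a
dense open subscheme. Let $T\to X$ be a morphism from the spectrum of a
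valuation ring, with value group $\Gamma$, sending the generic point into
$U$. His main result \cite[Theorem 3.3.1]{S} is a filtration of $G$ that is
compatible with quotients and has finitely many breaks, all in
$\Gamma_\bQ=\Gamma\otimes\bQ$. It is proved under the following hypothesis.

\medskip\noindent
(CI) For every morphism $V_1\to V_2$ of coverings of $U$ trivialized by
$W$, the induced morphism between the normalizations of $X$ is locally of
complete intersection.

\medskip
This forces all these morphisms to be flat. It already fails for the
covering of the plane obtained by extracting the square roots of both
coordinates. Kato and Thatte \cite{KT} removed the hypothesis when the base
is itself a henselian valuation ring, by writing the integral closure as a
filtered union of complete intersections. Their filtration depends only on
the valued field, and its breaks are ideals which need not be principal.
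Here we keep the base $X$ and treat every covering.

\begin{main}[Theorem \ref{thmgr} and Proposition \ref{prY}]
For all $X$, $W$ and $T$, the group $G$ carries a canonical decreasing
filtration $(G_T^\gamma)$ indexed by the positive elements of
$\Gamma_\bQ$. It is compatible with all quotients, functorial in $X$, $U$
and $T$, and normalized by the decomposition group.

Assume that $X$ has regular alterations, for instance that it is of finite
type over a field, over ${\mathbf Z}$ or over a complete discrete valuation
ring. Let $Y$ be the normalization of $X$ in $W$.

{\rm 1.} The filtration is computed by the dilatations of any one regular
alteration of $Y$.

{\rm 2.} It begins with the inertia group and has finitely many breaks.
They lie in $\frac1e\Gamma$ for an integer $e$ independent of $T$.

{\rm 3.} If {\rm (CI)} holds, then $G^\gamma_T$ is contained in the group
defined in {\rm \cite{S}}, with equality if $Y$ is regular.
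\end{main}

In particular, for a complete discrete valuation ring we recover the
filtration of \cite{AS}. One would like equality in 3 whenever (CI) holds,
that is, \cite[Theorem 3.3.1]{S} with the hypothesis simply deleted. We
show in Proposition \ref{prcex} that this is impossible. Already on the
plane, there are three double coverings satisfying (CI) whose filtrations
in the sense of \cite{S} do not come from any filtration on the fundamental
group. If one gives up compatibility with arbitrary quotients, the
filtration of \cite{S} does extend to all $X$ and $W$, with rational
breaks; this is Proposition \ref{prY}.

Two things are not proved. For the canonical filtration, we obtain the
rationality of the breaks only when $X$ has regular alterations. This is a
condition on $X$ and not on the covering, and it holds for all the bases
given as examples in the convention of \cite{S}. Also, we embed the orbits
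of $G_T^\gamma$ in a set of connected components, but we do not claim that
every component is reached.

The dilatations, their homotopy invariance and the use of the reduced fiber
theorem are taken from \cite{S}. We apply them to projective schemes over
$X$ instead of finite ones. The gain is that a morphism between regular
alterations is automatically locally of complete intersection. The price is
that it is neither finite nor flat, so that the lifting arguments of
\cite[Section 6]{AS} and \cite[Proposition 3.1.2]{S} are not available. They
are replaced by a conservation of number, Proposition \ref{prcons}. Its
proof maps the special fiber of a dilatation to an affine bundle and
intersects with a virtual zero section, in the spirit of
\cite[Chapters 5, 6 and 10]{F}. For the variation of the radius, we use
quantifier elimination in place of the semi-stable curves of \cite{S}. This
use of definability follows the approach of Hrushovski and Loeser \cite{HL}.

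\subsection*{Convention}
Noetherian schemes are assumed to be Nagata, so that normalizations are
finite. A valuation ring is called {\em algebraically closed} if it is not a
field and its fraction field is algebraically closed. For such a ring $\cO$,
we write $C$, $\fm$, $k$ and $v$ for the fraction field, the maximal ideal,
the residue field and the valuation. We abbreviate ``locally of complete
intersection'' to lci. References to \cite{S} follow the numbering of the
arXiv version of January 2018.

\tableofcontents

\section{Preliminaries}

\subsection{Flat and reduced morphisms}

A morphism is called {\em flat and reduced} if it is flat, of finite
presentation, and has reduced geometric fibers.

\begin{thm}[{\cite[Theorem 2.1$'$]{BLR}, \cite[5.2.2]{RG}; see
\cite[Theorem 1.2.5]{S}}]\label{thmRFT}
Let $\cX\to S$ be a morphism of finite type of noetherian schemes. Let
$S^\circ\subset S$ be a schematically dense open subscheme whose inverse
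image is schematically dense in $\cX$ and is flat and reduced over
$S^\circ$. Then there are a blow-up $S^*\to S$ with center outside
$S^\circ$, a faithfully flat morphism $S'\to S^*$ of finite type which is
\'etale over $S^\circ$, and a finite morphism $\cX'\to\cX\times_SS'$ which
is an isomorphism over $S^\circ$, such that $\cX'\to S'$ is flat and
reduced.
\end{thm}

\begin{lm}\label{lmred}
Let $\cX\to S$ be flat and reduced.

{\rm 1.} Assume that $S=\Spec\Lambda$ for a normal domain $\Lambda$, and
that $\cX$ is smooth over $\Lambda[1/a]$ for some $a\neq0$. Then $\cX$ is
normal.

{\rm 2.} The set of points of $S$ at which two given sections meet the same
connected component of the fiber is open. Its formation commutes with base
change.
\end{lm}

\begin{proof}
1. For noetherian $\Lambda$, this is Serre's criterion; see
\cite[Corollary 1.2.3.1]{S}. In general, $\Lambda$ is the filtered union of
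its finitely generated normal subrings. The hypotheses descend to one of
them, and a filtered colimit of normal rings is normal.

2. The union of the connected components of the fibers that meet the first
section is open by \cite[Tag 055R]{St}. Take its inverse image by the second
section. The last assertion holds because a connected component with a
rational point is geometrically connected.
\end{proof}

\subsection{Sheaves on affine bundles}

Let $k$ be an algebraically closed field. For a separated $k$-scheme $D$ of
finite type, let $G_0(D)$ be the Grothendieck group of coherent sheaves. If
$p\colon\cN\to D$ is a torsor under a vector bundle, then
$p^*\colon G_0(D)\to G_0(\cN)$ is an isomorphism
\cite[Section 7, Proposition 4.1]{Q}. If $D$ is proper and $\cF$ is a
coherent sheaf on $\cN$, we set
$$\deg\cF=\chi\bigl(D,(p^*)^{-1}[\cF]\bigr).$$

\begin{lm}\label{lmdeg}
{\rm 1.} If $\sigma$ is a section of $p$, then
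$\deg\cF=\chi(\cN,\cF\otimes^L\sigma_*\cO_D)$.

{\rm 2.} Let $B$ be a connected $k$-scheme of finite type, $q\colon D\to B$
a proper morphism and $p\colon\cN\to D$ a torsor under a vector bundle. Let
$\cF$ be a coherent sheaf on $\cN$, flat over $B$. Then $\deg\cF_b$ does not
depend on $b\in B(k)$.
\end{lm}

\begin{proof}
1. The immersion $\sigma$ is regular. Hence $L\sigma^*$ is defined on $G_0$,
and it is left inverse to $p^*$.

2. Two closed points of $B$ are joined by a chain of irreducible curves. So
we may assume that $B$ is a smooth connected affine curve. Write
$[\cF]=p^*\xi$, and let $i_b^*$ be the derived restriction to the fiber at
$b$. It commutes with $p^*$, and $i_b^*[\cF]=[\cF_b]$ by flatness. Thus
$\deg\cF_b=\chi(D_b,i_b^*\xi)$. This is the generic rank of $Rq_*\xi$.
\end{proof}

\section{Dilatations}

\subsection{Connected components of dilatations}

Let $\Lambda$ be a normal domain and $a\in\Lambda$ a non-zero element. Let
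$Q$ be a smooth separated $\Lambda$-scheme of finite type, and $Z\subset Q$ a
closed subscheme defined by an ideal $\cI$ of finite type. Following
\cite[Section 2.1]{S}, we let $Q^{[a]}$ be the relative spectrum of
$\cO_Q[\cI/a]\subset\cO_Q[1/a]$, and $Q^{(a)}$ its normalization in
$Q\otimes\Lambda[1/a]$. A section of $Z$ over $\Lambda$ lifts uniquely to
$Q^{[a]}$ and to $Q^{(a)}$, and $\cI/a$ vanishes on the lifting. We say that
$\Lambda$ is {\em good} for $(Z,Q,a)$ if $Q^{(a)}$ is finite over $Q^{[a]}$
and is flat and reduced over $\Lambda$.

\begin{lm}\label{lmgood}
{\rm 1.} Assume that $\Lambda$ is good, and let $\Lambda\to\Lambda'$ be a
homomorphism of normal domains not killing $a$. Then $\Lambda'$ is good and
$(Q_{\Lambda'})^{(a)}=Q^{(a)}\otimes_\Lambda\Lambda'$.

{\rm 2.} Let $Z\subset Q$ be defined over a noetherian ring $R$. Let
$R\to\cO$ be a homomorphism to an algebraically closed valuation ring, and
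let $a\in\cO$ be non-zero. Then every finite subset of $\cO$ containing $a$
lies in a good normal subring which is finitely generated over $R$.
\end{lm}

\begin{proof}
1. The scheme $\cX=Q^{(a)}\otimes\Lambda'$ is normal by Lemma
\ref{lmred}.1. It has no $a$-torsion, is finite over
$Q^{[a]}\otimes\Lambda'$, and equals $Q_{\Lambda'}$ after inverting $a$. The
quotient of the structure sheaf of $Q^{[a]}\otimes\Lambda'$ by its $a$-power
torsion defines $(Q_{\Lambda'})^{[a]}$. Hence $\cX$ is finite over
$(Q_{\Lambda'})^{[a]}$ and is its normalization.

2. Let $\Lambda_0$ be the normalization of the subring generated by $R$ and
the finite subset. Apply Theorem \ref{thmRFT} to $Q^{[a]}$ over
$S=\Spec\Lambda_0$, with $S^\circ=\Spec\Lambda_0[1/a]$. The morphism
$\Spec\cO\to S$ lifts to $S^*$ by properness. It also lifts to $S'$. Indeed,
a point of the closed fiber of $S'\times_{S^*}\Spec\cO$ is a specialization
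of a point of the generic fiber, whose residue field is $C$. The local ring
of the closure is a subring of $C$ dominating $\cO$, so it equals $\cO$.

The lifting factors through $\Spec\Lambda$ for a normal subring
$\Lambda\subset\cO$ finitely generated over $\Lambda_0$. The argument of 1,
applied to $\cX'\times_{S'}\Spec\Lambda$, shows that $\Lambda$ is good.
\end{proof}

Now let $Z\subset Q$ be given over an algebraically closed valuation ring
$\cO$. They descend to a finitely generated subring, so $\cO$ is good for
every $a\neq0$. For $\gamma=v(a)>0$, we define the finite set
$$F^\gamma(Z)=\pi_0(Q^{(a)}\otimes_\cO k).$$
A section $z\in Z(\cO)$ has a class $[z]_\gamma\in F^\gamma(Z)$. If $Z$ is a
scheme over a ring $R$ mapping to $\cO$, then $Z(\cO)$ denotes the set of
$R$-morphisms and $F^\gamma(Z)$ means $F^\gamma(Z\otimes_R\cO)$.

\begin{lm}\label{lmF}
{\rm 1. (cf.\ \cite[Proposition 2.1.5]{S})} The set $F^\gamma(Z)$ and the
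class map are independent of $Q$ and functorial in $Z$. If
$[z]_\gamma=[z']_\gamma$, then $[z]_\delta=[z']_\delta$ for
$0<\delta\leqq\gamma$.

{\rm 2.} Let $\cO\to\cO'$ be a local homomorphism of algebraically closed
valuation rings not killing $a$. Then there is a canonical bijection
$F^{v(a)}(Z)=F^{v'(a)}(Z_{\cO'})$ compatible with classes.

{\rm 3.} If $Z$ is proper and $z,z'\in Z(\cO)$ meet the same connected
component of $Z_C$, then $[z]_\gamma=[z']_\gamma$ for every $\gamma$.

{\rm 4.} If $Z$ is finite and $z\neq z'$, then $[z]_\gamma\neq[z']_\gamma$
for large $\gamma$.
\end{lm}

\begin{proof}
1. A morphism $Q'\to Q$ sending $Z'$ into $Z$ induces
$Q^{\prime(a)}\to Q^{(a)}$. Suppose that $Q'\to Q$ is smooth and that
$Z'\to Z$ is an isomorphism. Locally along $Z'$, there are \'etale
coordinates $y_1,\ldots,y_r$ of $Q'$ over $Q$ such that $Z'$ is defined by
$\cI$ and the $y_i$. There, $Q^{\prime[a]}$ is the pull-back by
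$Q'\to\bA^r_Q$ of the affine space over $Q^{[a]}$ with coordinates $y_i/a$.
Its special fiber lies over $Z'_k$, and normalization commutes with smooth
base change. Hence $Q^{\prime(a)}_k\to Q^{(a)}_k$ is Zariski locally a
product with $\bA^r$, and it is bijective on $\pi_0$.

For an arbitrary morphism $Z'\to Z$, embed $Z'$ in $Q'\times Q$ and use the
two projections. Using triple products, one sees that the resulting map is
independent of the choices and compatible with composition. The last
assertion follows from $\cO_Q[\cI/b]\subset\cO_Q[\cI/a]$ for $b$ dividing
$a$.

2. This follows from Lemma \ref{lmgood}.1.

3. The closed subscheme $E\subset Q^{(a)}$ defined by $\cI/a$ is finite over
$Z$, hence proper over $\cO$. Its generic fiber is $Z_C$, so $z$ and $z'$ lie
in one connected component of $E$. Since $\cO$ is henselian, this component
has a connected special fiber, by proper base change in degree $0$
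\cite[Expos\'e XII]{SGA4}.

4. A function separating $z$ and $z'$ is a root of a monic polynomial
$f\in\cO[t]$. By 1, we may assume that $Z\subset\bA^1$ is defined by $f$.
Take $u\in C[t]$ with $u(z)=0$, $u(z')=1$ and $u^2-u=fh$ for some
$h\in C[t]$. If $v(a)$ is large, then $ah\in\fm[t]$ and $u\in\cO[1/a][t]$.
The equation $u^2-u=(f/a)(ah)$ shows that $u$ is a function on $Q^{(a)}$
which is idempotent on the special fiber. It separates the two classes.
\end{proof}

\subsection{Conservation of number}

\begin{pr}\label{prcons}
Let $R$ be a noetherian ring and $g\colon Z'\to Z$ an lci morphism, of
virtual relative dimension $0$, of projective $R$-schemes. Let $R\to\cO$ be a
homomorphism to an algebraically closed valuation ring. Let $\gamma>0$ and
$c\in F^\gamma(Z')$. For $z\in Z(\cO)$, put $Z'_z=Z'\times_Z\Spec\cO$. If
$Z'_z\otimes C$ is finite, define
$$m(z,c)=\sum_{g(z')=z,\ [z']_\gamma=c}
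{\rm length}\ \cO_{Z'_z\otimes C,\,z'}.$$
Then $m(z,c)$ depends only on $c$ and on the class
$[z]_\gamma\in F^\gamma(Z)$.
\end{pr}

\begin{proof}
Embed $Z$ in a projective space $Q$ over $R$, and $Z'$ in $\bP^n_Z$. The
second immersion is regular of codimension $n$. Put $Q'=\bP^n_Q$. Let
$\cI\subset\cO_Q$ and $\cJ\subset\cO_{Q'}$ be the ideals of $Z$ and $Z'$, and
let $\bar\cJ$ be the ideal of $Z'$ in $\bP^n_Z$. Locally, $\cJ$ is generated
by $\cI$ and by $n$ functions $f_1,\ldots,f_n$ which form a regular sequence
on $\bP^n_Z$. By \cite[Tag 063N]{St}, we have a locally split exact sequence
on $Z'$
\begin{equation}\label{eqcon}
0\to g^*(\cI/\cI^2)\to\cJ/\cJ^2\to\bar\cJ/\bar\cJ^2\to0.
\end{equation}
Let $z_0,z_1$ be two sections as in the statement with the same class, and
take $a$ of value $\gamma$. We may assume that $c$ is the class of a section
above $z_0$ or $z_1$, since otherwise both numbers are $0$.

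\medskip\noindent
{\em Step 1. Reduction to a discrete valuation ring.}
By Lemma \ref{lmgood}, there is a normal subring $\Lambda\subset\cO$,
finitely generated over $R$ and good for both $(Z,Q,a)$ and $(Z',Q',a)$, over
which $z_0,z_1$ and all the sections of $Z'$ above them are defined. Let
$\cO_1\supset\Lambda$ be a complete discrete valuation ring with
algebraically closed residue field that dominates
$\Lambda_{\fm\cap\Lambda}$. By Lemmas \ref{lmgood}.1 and \ref{lmred}.2, two
sections over $\Lambda$ have the same class over $\cO$ if and only if they
meet the same connected component of the special fiber over $\cO_1$. The
lengths are also unchanged, since the points concerned are rational over the
fraction field of $\Lambda$.

From now on we work over $\cO_1$, with fraction field $K_1$ and residue field
$k_1$. We put $P=Q^{(a)}$ and $P'=Q^{\prime(a)}$. Thus $c$ is a connected
component of $P'_{k_1}$.

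\medskip\noindent
{\em Step 2. An affine bundle.}
The morphism $P_{k_1}\to Q$ factors through $Z$. The map $h\mapsto h/a$
defines a linear form $\theta$ on the pull-back of $\cI/\cI^2$ to $P_{k_1}$.
For a scheme $B$ over $P_{k_1}$, put $D_B=Z'\times_ZB$. Let $\cN_B\to D_B$ be
the scheme of linear forms on the pull-back of $\cJ/\cJ^2$ that extend
$\theta$. By (\ref{eqcon}), it is a torsor under the pull-back of the normal
bundle $N$ of $Z'$ in $\bP^n_Z$.

The form $h\mapsto h/a$ on $\cJ/\cJ^2$ defines a morphism
$P'_{k_1}\to\cN_{P_{k_1}}$. This morphism is finite, because $P'$ is finite
over $Q^{\prime[a]}\times_{Q^{[a]}}P$, and the structure sheaf of the latter
is locally generated over $\bP^n_P$ by the $f_i/a$.

\medskip\noindent
{\em Step 3. Flattening.}
On the generic fibers, $P'\to P$ is the projection $Q'\to Q$, which is flat.
By \cite[5.2.2]{RG}, there is a blow-up $P_1\to P$ with center in the special
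fiber such that the strict transform $\cD\subset P'\times_PP_1$ is flat over
$P_1$. Let $B$ be the special fiber of $P_1$. Let $\cD^c\subset\cD_{k_1}$ be
the inverse image of $c$; it is open and closed. By Step 2, the morphism
$\cD^c\to\cN_B$ is finite. The direct image $\cF$ of $\cO_{\cD^c}$ is
therefore a coherent sheaf on $\cN_B$, flat over $B$.

The sections $z_0,z_1$ lift to $P_1$. Let $b_0,b_1\in B$ be their closed
points. Since $P$ is normal, the proper morphism $P_1\to P$ has connected
fibers. Hence $b_0$ and $b_1$ lie in one connected component of $B$, and
Lemma \ref{lmdeg}.2 gives
$$\deg\cF_{b_0}=\deg\cF_{b_1}.$$
It remains to show that $\deg\cF_b=m(z,c)$ for $(z,b)=(z_i,b_i)$.

\medskip\noindent
{\em Step 4. Computation of the degree.}
Let $\cD_z$ be the pull-back of $\cD$ by $z\colon\Spec\cO_1\to P_1$. It is
flat over $\cO_1$, with generic fiber $\bP^n_{K_1}$ and special fiber
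$\cD_b$. Its morphism to $Q'$ factors through $\bP^n_Z$.

Let $M$ be the relative spectrum of $\cO_{\bP^n_Z}[t,\bar\cJ/t]$, the
deformation to the normal cone. Its fiber at $t=0$ is $N$. The ideal
generated by $\bar\cJ/t$ defines a regular immersion
$Z'\times\bA^1\to M$, with local equations $f_i/t$, which restricts to the
zero section of $N$. Define $\psi\colon\cD_z\to M$ by $t\mapsto a$ and
$f_i/t\mapsto f_i/a$, and put
$$\cK=L\psi^*\cO_{Z'\times\bA^1}.$$
This perfect complex is locally the Koszul complex of the $f_i/a$. It is
supported on the closed subscheme $E\subset\cD_z$ defined by $\cJ/a$.

The scheme $E$ is finite over $Z'_z$, hence proper over $\cO_1$. As $\cO_1$
is henselian, we have $E=E^c\amalg E'$ with
$E^c_{k_1}=E_{k_1}\cap\cD^c$. The complex
$$L=R\Gamma(\cD_z\smallsetminus E',\cK)$$
is bounded with finitely generated cohomology, so it is perfect over $\cO_1$.
Hence $\chi(L\otimes K_1)=\chi(L\otimes^Lk_1)$. Since $\cD_z$ is flat, both
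sides can be computed on the fibers of $\cD_z$.

The generic fiber of $E$ is $Z'_z\otimes K_1$. It is finite and locally
defined by $n$ equations in $\bP^n_{K_1}$, so $\cK$ restricts to its
structure sheaf. A point $z'$ of it lies in $E^c$ if and only if its class is
$c$. Thus $\chi(L\otimes K_1)=m(z,c)$.

At $b$ we have $\theta=0$, because $\cI/a$ vanishes on $z$. Hence $\cN_b$ is
the vector bundle $N\times_{Z'}D_b$, and the restriction of $\psi$ to
$\cD_b$ is the composition $\cD_b\to\cN_b\to N\subset M$. The derived
pull-back of $\cO_{Z'\times\bA^1}$ to $\cN_b$ is locally the Koszul complex
of the fiber coordinates. So it is the structure sheaf of the zero section
$\sigma$. By the projection formula and Lemma \ref{lmdeg}.1, we obtain
$$\chi(L\otimes^Lk_1)=\chi(\cN_b,\cF_b\otimes^L\sigma_*\cO_{D_b})
=\deg\cF_b.$$
This completes the proof.
\end{proof}

\subsection{Variation of the radius}

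\begin{pr}\label{prvar}
Let $R$ be a noetherian ring and $Z\to Y$ a morphism from a projective
$R$-scheme to a finite $R$-scheme. There is an integer $e_0\geqq1$ with the
following properties.

Let $R\to\cO$ be any homomorphism to an algebraically closed valuation ring,
and let $y\neq y'$ be in $Y(\cO)$. Let $\Sigma$ be the set of $\gamma>0$ for
which $y,y'$ have liftings $z,z'\in Z(\cO)$ with $[z]_\gamma=[z']_\gamma$.

{\rm 1.} We have $\Sigma=(0,\alpha]$ for an element $\alpha\geqq0$ of the
value group. Moreover, $e_0\alpha$ is the value of an element of the subfield
of $C$ generated by the images of $y$ and $y'$.

{\rm 2.} We have $\alpha>0$ if and only if $y,y'$ have liftings that meet the
same connected component of $Z_k$.
\end{pr}

\begin{proof}
Consider the theory of algebraically closed non-trivially valued fields, in
the language of rings with the relation $v(f)\leqq v(f')$. Add constants for
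the elements of $R$, and axioms saying that they define a homomorphism
$R\to\cO$. This theory eliminates quantifiers \cite{Ro}. Embed $Z$ in a
projective space $Q$ and $Y$ in an affine space. We describe a point of
$Z(\cO)$ by homogeneous coordinates in $\cO$, one of which is $1$.

We first show that the relation $[z]_{v(a)}=[z']_{v(a)}$ is given by a single
formula in all models. For a triple $(a,z,z')$ in a model, Lemma
\ref{lmgood}.2 gives a good finitely generated $R$-algebra $\Lambda$
containing $a$ and the coordinates of $z,z'$. Let $h_1,\ldots,h_r\in\Lambda$
define the complement of the open set of Lemma \ref{lmred}.2, for the
sections $z,z'$ of $Q^{(a)}$. Let $\varphi_\Lambda^+$ (resp.\
$\varphi_\Lambda^-$) be the following condition on a triple in an arbitrary
model: it is the image of $(a,z,z')$ by an $R$-homomorphism
$\Lambda\to\cO$ which sends some $h_j$ to a unit (resp.\ all $h_j$ into
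$\fm$). These conditions are formulas. By Lemma \ref{lmgood}.1,
$\varphi^+_\Lambda$ implies that the two classes are equal, and
$\varphi^-_\Lambda$ implies that they are distinct. Every triple in every
model satisfies one of these formulas. By the compactness theorem, finitely
many $\Lambda$ suffice, and the relation is the disjunction of the
corresponding $\varphi^+_\Lambda$.

It follows that the condition $v(a)\in\Sigma$ is given in all models by one
quantifier-free formula. This is a Boolean combination of inequalities
$v(f(a))\leqq v(f'(a))$. Here $f,f'$ run through finitely many polynomials,
of degree at most some $d$, whose coefficients are polynomials over $R$ in
the coordinates of $y,y'$. Since $k$ is infinite, for each $\gamma$ there is
an $a$ of value $\gamma$ such that
$$v(f(a))=\min_i\,(v(p_i)+i\gamma)$$
for each of these polynomials $f=\sum p_it^i$. Hence $\Sigma$ is a finite
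union of intervals. Their finite non-zero ends have the form
$(v(p)-v(p'))/i$, with non-zero coefficients $p,p'$ and $1\leqq i\leqq d$.

By Lemma \ref{lmF}.1 and \ref{lmF}.4, $\Sigma$ is a bounded initial segment.
Thus it is $(0,\alpha)$ or $(0,\alpha]$, and $e_0=d!$ has the required
property. The same inequalities define $\Sigma$ over every algebraically
closed valued extension of $\cO$. So $\alpha$, and whether or not
$\alpha\in\Sigma$, are unchanged by such an extension.

Take an extension $\cO'$ whose value group is obtained by adjoining
$\bQ\varepsilon$, where $\varepsilon>0$ is smaller than every positive value
of $\cO$. Let $\fp\subset\cO'$ be the prime ideal of elements of value
greater than $\bQ\varepsilon$. Then $\cO'_\fp$ is an extension of $\cO$ with
the same value group, and $\cO\to\cO'/\fp$ factors through $k$.

1. Assume $\alpha>0$, and let $a\in\cO'$ have value $\alpha-\varepsilon$.
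There are liftings $z,z'\in Z(\cO')$ meeting the same connected component of
the closed fiber of $Q^{(a)}$. By Lemma \ref{lmred}.2, they also meet the
same connected component of the fiber at $\fp$. For $\cO'_\fp$, the value of
$a$ is $\alpha$. By Lemma \ref{lmgood}.1, we conclude that
$\alpha\in\Sigma$.

2. The condition is necessary because $Q^{(a)}_k$ maps to $Z_k$. Conversely,
let $z,z'\in Z(\cO)$ be liftings meeting the same connected component of
$Z_k$. Over $\cO'/\fp$, they meet the same connected component of the generic
fiber of $Z$. By Lemma \ref{lmF}.3 and \ref{lmF}.2, we have
$[z]_\varepsilon=[z']_\varepsilon$ over $\cO'$. Hence
$\alpha\geqq\varepsilon>0$.
\end{proof}

\section{Ramification}

\subsection{Alterations}\label{ssalt}

Let $X=\Spec R$ for a normal noetherian domain $R$, and let $R\to\cO$ be a
homomorphism to an algebraically closed valuation ring. Let $\Omega$ be an
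algebraic closure of the function field $K_X$, and let $R^+$ be the integral
closure of $R$ in $\Omega$. For a finite subextension $M$, let $Y_M$ be the
normalization of $X$ in $M$. The set
$$\cH=\Hom_R(R^+,\cO)=\varprojlim_MY_M(\cO)$$
is profinite, and $\Aut(\Omega/K_X)$ acts on it on the right. The map
$\cH\to Y_M(\cO)$ is surjective, and $\Aut(\Omega/M)$ acts transitively on
its fibers \cite[Chapter V, \S2.3]{Bo}. The same holds with $k$ in place of
$\cO$.

By an {\em alteration} of $X$, we mean a normal integral projective
$X$-scheme $Z$, dominant and generically finite over $X$, together with a
$K_X$-embedding of its function field in $\Omega$. Any two alterations are
dominated by a third. If $M$ is the function field of $Z$, then $Z\to Y_M$ is
surjective with geometrically connected fibers. By Lemma \ref{lmF}.3, the
class map on $Z(\cO)$ therefore factors through a map
$$c_Z^\gamma\colon Y_M(\cO)\to F^\gamma(Z).$$
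We use the same symbol for its composition with $\cH\to Y_M(\cO)$.

\begin{lm}\label{lmlift}
Let $Z'\to Z$ be an lci morphism of alterations, with function fields
$M'\supset M$. Let $y_0,y_1\in Y_M(\cO)$ satisfy
$c^\gamma_Z(y_0)=c^\gamma_Z(y_1)$. Then for every $y_0'\in Y_{M'}(\cO)$ above
$y_0$, there is a $y_1'$ above $y_1$ with
$c^\gamma_{Z'}(y'_0)=c^\gamma_{Z'}(y'_1)$.
\end{lm}

\begin{proof}
The virtual relative dimension of $Z'\to Z$ is $0$, as one sees at the
generic point. Assume first that $R\to\cO$ is injective. Then
$Z(\cO)=Y_M(\cO)$ and $Z'(\cO)=Y_{M'}(\cO)$, and the schemes
$Z'_{y_i}\otimes C$ are finite. For $c=c^\gamma_{Z'}(y'_0)$, Proposition
\ref{prcons} gives $m(y_1,c)=m(y_0,c)>0$. This is the assertion.

In general, write $C$ as the quotient of a polynomial ring over $R$ by a
maximal ideal. In an algebraic closure of the fraction field of this
polynomial ring, choose a valuation ring centered at the maximal ideal whose
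residue field is algebraic over $C$, hence equal to $C$. The inverse image
$\tilde\cO$ of $\cO$ in it is an algebraically closed valuation ring
containing $R$, and $\tilde\cO\to\cO$ is a local surjection.

The map $\Hom_R(R^+,\tilde\cO)\to\cH$ is equivariant, and both sets are
homogeneous under $\Aut(\Omega/K_X)$. So it is surjective. Lift $y'_0$, $y_1$
and an element of value $\gamma$ to $\tilde\cO$. By Lemma \ref{lmF}.2, the
assertion for $\tilde\cO$ implies the assertion for $\cO$.
\end{proof}

\begin{df}\label{dfrel}
For $h,h'\in\cH$, we write $h\sim_\gamma h'$ if
$c_Z^\gamma(h)=c_Z^\gamma(h')$ for every alteration $Z$. For
$y,y'\in Y_M(\cO)$, we write $y\sim_\gamma y'$ if they have liftings
$h,h'\in\cH$ with $h\sim_\gamma h'$.
\end{df}

\begin{lm}\label{lmrel}
{\rm 1.} The relation $\sim_\gamma$ on $Y_M(\cO)$ is an equivalence relation,
stable under $\Aut(M/K_X)$. For $M\subset M'$, it is the image of the
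relation on $Y_{M'}(\cO)$.

{\rm 2.} We have $y\sim_\gamma y'$ if and only if, for every alteration $Z$
dominating $Y_M$, the points $y,y'$ have liftings $z,z'\in Z(\cO)$ with
$[z]_\gamma=[z']_\gamma$.
\end{lm}

\begin{proof}
1. An element $\tau\in\Aut(\Omega/K_X)$ permutes the alterations by changing
the embedding of the function field, and
$c^\gamma_Z(h\tau)=c^\gamma_{\tau Z}(h)$. So the equivalence relation on $\cH$
is stable under $\Aut(\Omega/K_X)$. Suppose that $h_1\sim_\gamma h_2$ and
$h_2'\sim_\gamma h_3$, where $h_2$ and $h_2'$ have the same image in
$Y_M(\cO)$. Write $h_2'=h_2\tau$ with $\tau\in\Aut(\Omega/M)$. Then
$h_1\tau\sim_\gamma h_3$, and $h_1\tau$ has the same image as $h_1$. This
proves the transitivity. The other assertions are clear.

2. For each $Z$, the pairs $(h,h')$ above $(y,y')$ with
$c^\gamma_Z(h)=c^\gamma_Z(h')$ form a closed subset of $\cH\times\cH$. It is
non-empty if and only if the condition holds for $Z$. By Lemma \ref{lmF}.1,
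these subsets form a decreasing filtered family. We conclude by compactness.
\end{proof}

We say that $X$ {\em has regular alterations} if every alteration is
dominated by a regular one. For a non-affine $X$, we require this for the
members of an affine open covering. The condition holds if $X$ is of finite
type over a field, over ${\mathbf Z}$ or over a complete discrete valuation
ring \cite[Theorems 4.1, 8.2 and 6.5]{dJ}. It also holds if $X$ is excellent
of dimension at most $2$ \cite{L}, or is a quasi-excellent $\bQ$-scheme
\cite{T}.

\begin{thm}\label{thmreg}
Assume that $X$ has regular alterations. Let $Z$ be a regular alteration
dominating $Y_M$, and let $y,y'\in Y_M(\cO)$. Then $y\sim_\gamma y'$ if and
only if $y,y'$ have liftings $z,z'\in Z(\cO)$ with $[z]_\gamma=[z']_\gamma$.
\end{thm}

\begin{proof}
The condition is necessary by Lemma \ref{lmrel}.2. Assume that it holds, and
let $Z_1$ be any alteration dominating $Y_M$. Take a regular alteration $Z'$
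dominating $Z$ and $Z_1$. A closed immersion of regular schemes is a regular
immersion, so $Z'\to Z$ is lci. By Lemma \ref{lmlift}, the points $y,y'$ have
liftings to $Z'(\cO)$ with the same class. Their images in $Z_1(\cO)$ have
the same class. Hence $y\sim_\gamma y'$ by Lemma \ref{lmrel}.2.
\end{proof}

\begin{rmk}
{\rm If $X$ is of finite type over a perfect field $k_0$, then a regular $Z$
is smooth over $k_0$. We may take $Q=Z\times_{k_0}X$, as in
\cite[Example 2.1.1.2]{S}. Then $Q^{[a]}(\cO)$ is the set of $k_0$-morphisms
$\Spec\cO\to Z$ whose image in $X$ is congruent modulo $a$ to the given
point. So in this case we are taking the connected components of the inverse
image of a ball in $X$.}
\end{rmk}

\subsection{Ramification groups}

Let $X$ be a connected normal noetherian scheme and $U\subset X$ a dense open
subscheme. Let $W\to U$ be a connected finite \'etale Galois covering with
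group $G$, and $Y$ the normalization of $X$ in $W$. Let $A\subsetneqq K$ be a
valuation ring with value group $\Gamma$, and let $T=\Spec A\to X$ be a
morphism sending the generic point into $U$. Extend $A$ to a valuation ring
$\cO$ of an algebraic closure $C$ of $K$. Its value group is $\Gamma_\bQ$.

The group $G$ acts simply transitively on the right on $Y(\cO)=W(C)$. Fix a
point $w$ of this set. The inertia group $I_T$ consists of the $\tau\in G$
such that $w\tau$ and $w$ agree in $Y(k)$. The decomposition group $D_T$
consists of the $\tau$ such that $w\tau=\delta\circ w$ for some
$\delta\in\Aut(\cO/A)$. For $V=W/H$, let $Y_V$ be the normalization of $X$ in
$V$. We let $G$ act on the left on the fiber
$$F^\infty(V)=Y_V(\cO)=wG/H$$
by $\tau\cdot w\sigma H=w\tau\sigma H$.

We apply Section \ref{ssalt} to an affine open neighborhood of the image of
$T$. An alteration of a smaller neighborhood extends to one of the larger
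neighborhood, by taking a projective closure and normalizing. So, by Lemma
\ref{lmrel}.2, the relation $\sim_\gamma$ on $F^\infty(V)$ does not depend on
the neighborhood. For $\gamma>0$ and for $\gamma\geqq0$ respectively, we
define
$$G_T^\gamma=\{\tau\in G\mid w\tau\sim_\gamma w\},\qquad
G_T^{\gamma+}=\bigcup_{\delta>\gamma}G_T^\delta.$$

\begin{thm}\label{thmgr}
{\rm 1.} The $G_T^\gamma$ form a decreasing filtration by subgroups. They are
normalized by $D_T$ and are trivial for large $\gamma$. For every $V=W/H$,
the orbits of $G_T^\gamma$ in $F^\infty(V)$ are the classes of $\sim_\gamma$.
In particular, the filtration is compatible with all quotients, and so comes
from a filtration on the fundamental group of $U$.

{\rm 2.} Let $(X',U',W',G',T',\cO',w')$ be a second set of data. Suppose given
compatible morphisms $X'\to X$, $U'\to U$, $W'\to W$, $G'\to G$, $T'\to T$
and a local injection $\cO\to\cO'$, such that $w'$ maps to $w$. Then
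$G^{\prime\gamma}_{T'}$ maps into $G_T^\gamma$ for every $\gamma>0$ in
$\Gamma_\bQ$.

\smallskip
In {\rm 3} and {\rm 4}, assume that $X$ has regular alterations.

{\rm 3.} Let $Z$ be a regular alteration dominating $Y_V$. Two points of
$F^\infty(V)$ lie in the same orbit of $G_T^\gamma$ if and only if they have
liftings to $Z(\cO)$ with the same class in $F^\gamma(Z)$. If $Z\to Y_V$ is
birational, we thus have an injection
$$G_T^\gamma\backslash F^\infty(V)\to F^\gamma(Z).$$

{\rm 4.} We have $G_T^{0+}=I_T$. There are elements
$0=\alpha_0<\alpha_1<\cdots<\alpha_n$ of $\Gamma_\bQ$ such that
\begin{align*}
G_T^{\alpha_{i-1}+}=G_T^\gamma=G_T^{\gamma+}=G_T^{\alpha_i}
&\qquad\text{for }\alpha_{i-1}<\gamma<\alpha_i,\\
G_T^{\alpha_n+}=G_T^\gamma=G_T^{\gamma+}=1
&\qquad\text{for }\gamma>\alpha_n.
\end{align*}
They can be chosen in $\frac1e\Gamma$, for an integer $e\geqq1$ that depends
only on $X$ and $W$.
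\end{thm}

\begin{proof}
We may assume that $X$ is affine. For the uniformity of $e$, take a common
multiple over a finite affine open covering.

1. By Lemma \ref{lmrel}.1, $\sim_\gamma$ is an equivalence relation on $wG$
stable under right translation. Hence $G_T^\gamma$ is a subgroup and the
classes are its orbits. The relation on $F^\infty(V)$ is the image of the
relation on $wG$, so its classes are also the orbits. The filtration is
decreasing by Lemma \ref{lmF}.1. It is eventually trivial by Lemma
\ref{lmF}.4 applied to $Y$.

An element $\delta\in\Aut(\cO/A)$ acts trivially on $\Gamma_\bQ$. By Lemma
\ref{lmF}.2, it preserves $\sim_\gamma$. If $\delta\circ w=w\sigma$ and
$w\tau\sim_\gamma w$, then $w\sigma\tau\sim_\gamma w\sigma$. Hence
$\sigma\tau\sigma^{-1}\in G_T^\gamma$.

2. We may assume that $X'$ is also affine. The morphism $W'\to W$ extends to
the normalizations, $Y'\to Y$. Let $Z$ be an alteration of $X$ dominating
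$Y$, with function field $M$. Choose a closed point of the generic fiber of
$Z\times_YY'\to Y'$. The normalization $Z'$ of its closure is an alteration
of $X'$ which dominates $Y'$ and maps to $Z$.

Let $\tau'\in G^{\prime\gamma}_{T'}$, with image $\tau\in G$. Then $w'$ and
$w'\tau'$ have liftings to $Z'(\cO')$ with the same class. So $w$ and $w\tau$
have liftings to $Z(\cO')$ with the same class. The class of a point of
$Z(\cO')$ depends only on its image in $Y_M(\cO')=Y_M(\cO)$. By Lemma
\ref{lmF}.2, we may therefore take the liftings in $Z(\cO)$. Lemma
\ref{lmrel}.2 now gives $\tau\in G_T^\gamma$.

3. This follows from 1 and Theorem \ref{thmreg}.

4. Fix a regular alteration $Z$ dominating $Y$, with function field $M$. By 3
and Proposition \ref{prvar}.1, for each $\tau\neq1$ there is an
$\alpha(\tau)\geqq0$ such that $\tau\in G_T^\gamma$ if and only if
$\gamma\leqq\alpha(\tau)$. Let $\alpha_1<\cdots<\alpha_n$ be the positive
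values of $\alpha(\tau)$. The displayed equalities follow. All points of
$Y(\cO)$ are rational over one extension of $K$ of degree at most $|G|$. So
we may take $e=e_0\cdot|G|!$, where $e_0$ is given by Proposition
\ref{prvar} for $Z\to Y$.

If $\alpha(\tau)>0$, then $w$ and $w\tau$ have liftings meeting one connected
component of $Z_k$, by Proposition \ref{prvar}.2. This component maps to a
single point of $Y_k$, so $\tau\in I_T$.

Conversely, let $\tau\in I_T$ with $\tau\neq1$, and let $h\in\cH$ lie above
$w$. Lift $\tau$ to $\tilde\tau\in\Aut(\Omega/K_X)$. The reductions of $h$ and
$h\tilde\tau$ in $\Hom_R(R^+,k)$ agree on $Y$. By the transitivity recalled
in Section \ref{ssalt}, we may change the lifting $\tilde\tau$ so that they
are equal. Lift the images of $h$ and $h\tilde\tau$ in $Y_M(\cO)$ to
$Z(\cO)$. The two liftings meet the same geometric fiber of $Z\to Y_M$ over
$k$, and this fiber is connected. By Proposition \ref{prvar}.2, we have
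$\alpha(\tau)>0$.
\end{proof}

We compare this filtration with the one defined by the normalization alone.
Put
$$G^\gamma_{T,Y}=\{\tau\in G\mid[w\tau]_\gamma=[w]_\gamma
\text{ in }F^\gamma(Y)\}.$$

\begin{pr}\label{prY}
{\rm 1.} For every $X$ and $W$, the $G_{T,Y}^\gamma$ form a decreasing
filtration by subgroups normalized by $D_T$. It satisfies the conclusions of
Theorem {\rm \ref{thmgr}.4}. If $Y\to Y_V$ is lci, then the class map induces
an injection $G_{T,Y}^\gamma\backslash F^\infty(V)\to F^\gamma(Y_V)$.

{\rm 2.} Under {\rm (CI)}, $(G_{T,Y}^\gamma)$ is the filtration of
{\rm \cite[Theorem 3.3.1]{S}}.

{\rm 3.} We have $G_T^\gamma\subset G_{T,Y}^\gamma$. Equality holds if $X$ has
regular alterations and $Y$ is regular.
\end{pr}

\begin{proof}
1. Equality of classes in $F^\gamma(Y)$ is an equivalence relation on $wG$.
It is stable under $G$ and under $\Aut(\cO/A)$ by Lemma \ref{lmF}. The proofs
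of Theorem \ref{thmgr}.1 and \ref{thmgr}.4 then apply with $Z=Y$, and they use
no regularity. The last assertion is Lemma \ref{lmlift} for $Y\to Y_V$.

2. In \cite{S}, the ramification group is the stabilizer of the image of $w$
in a set $F_T^\gamma(Y/X)$. By \cite[Lemma 3.2.4]{S}, this set is the set of
connected components of a geometric fiber of a normalized dilatation. That
dilatation is flat and reduced over a normal scheme $X'$ to which $\Spec\cO$
lifts, and it is taken along a Cartier divisor of value $\gamma$. An affine
neighborhood in $X'$ on which the divisor is principal is therefore the
spectrum of a good ring. By Lemma \ref{lmgood}.1, we have
$F_T^\gamma(Y/X)=F^\gamma(Y)$, compatibly with the classes of sections.

3. Apply Lemma \ref{lmrel}.2 and Theorem \ref{thmreg} with $Z=Y$.
\end{proof}

\subsection{Examples}

\begin{ex}\label{exK}
{\rm Let $n$ be invertible in $\cO$, let $f\in\cO$ be non-zero, and put
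$Z_f=\Spec\cO[t]/(t^n-f)\subset Q=\bA^1$. Let $\gamma=v(a)>0$.

If $\gamma\leqq v(f)$, take $b$ with $b^n=a$. The ring of $Q^{[a]}$ is
$\cO[t,(t/b)^n]$, so $Q^{(a)}=\Spec\cO[t/b]$. Hence $F^\gamma(Z_f)$ is a
single point.

If $\gamma>v(f)$, take $b$ with $b^n=f$. Then $u=t/b$ satisfies
$u^n-1=(a/f)\cdot(t^n-f)/a$. So $u$ is a function on $Q^{(a)}$ with $u^n=1$
on the special fiber. Hence the $n$ sections of $Z_f$ have distinct classes.

Now let $X$ be regular and affine, with regular alterations. Assume that $n$
is invertible on $X$ and that $X$ carries a primitive $n$-th root of unity.
Let $f_1,\ldots,f_r$ define the components of a divisor with simple normal
crossings, all passing through the image of the closed point of $T$. Let $U$
be the complement of the divisor, and define $W$ by $t_i^n=f_i$. Then
$G=\mu_n^r$, the scheme $Y$ is regular, and $Y_\cO=\prod_iZ_{f_i}$.

Two sections of the product have the same class if and only if their
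components do. This follows from Lemma \ref{lmF}.1, using the projections in
one direction and changing one coordinate at a time in the other. By
Proposition \ref{prY}.3, we obtain
$$G_T^\gamma=\prod_{i\,:\,v(f_i)\geqq\gamma}\mu_n.$$
By Theorem \ref{thmgr}.1, this also determines the filtration for every
quotient of $W$, whatever the singularities of its normalization.}
\end{ex}

Finally, we show that (CI) cannot simply be deleted from
\cite[Theorem 3.3.1]{S}.

\begin{pr}\label{prcex}
Let $X=\Spec k_0[x,y]$ for a field $k_0$ of characteristic different from
$2$, and let $U$ be the complement of $xy=0$. Let $T$ be given by the order of
vanishing at the origin. Let $W_1,W_2,W_3$ be the double coverings of $U$
defined by $\sqrt x,\sqrt y,\sqrt{xy}$, let $Y_1,Y_2,Y_3$ be the
normalizations of $X$ in them, and put $W=W_1\times_UW_2$.

Each $W_i$ satisfies {\rm (CI)}. For $1<\gamma\leqq2$, there is no subgroup of
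$G={\rm Gal}(W/U)$ whose orbits in $F^\infty(W_i)$ are the fibers of
$F^\infty(W_i)\to F^\gamma(Y_i)$ for all three values of $i$.
\end{pr}

\begin{proof}
The schemes $Y_i$ are the normal hypersurfaces $t^2=x$, $t^2=y$ and $t^2=xy$.
They are finite, flat and lci over $X$, so each $W_i$ satisfies (CI). We have
$v(x)=v(y)=1$ and $v(xy)=2$. By Example \ref{exK}, a subgroup as in the
statement acts trivially on $F^\infty(W_1)$ and on $F^\infty(W_2)$. Hence it
is trivial. By the same example, it acts transitively on the two points of
$F^\infty(W_3)$. This is a contradiction.
\end{proof}

In this example, $X$ and $Y$ are smooth, and all the intermediate
normalizations are flat and lci over $X$. Among the connected intermediate
coverings, (CI) fails only for the morphism $Y\to Y_3$. The break of $W_3$ is
$2$ for the filtration of \cite{S}, and it is $1$ for the filtration of
Theorem \ref{thmgr}.

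\end{document}
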